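# Hidden Markov maximum likelihood under arbitrary switching: source recovery and the exact bias

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose $N$ independent observations come from $k$ unknown sources that take turns according to an arbitrary schedule with at most $N/m$ runs. We fit an ordinary $k$-state hidden Markov model (HMM) by maximum likelihood. Kozdoba and Mannor showed that the fit reproduces a second moment of the data up to $O(\sqrt{\log m/m})$, which does not determine the sources.

We prove that the fit recovers the sources themselves, and that its Viterbi path recovers the schedule at the optimal rate. When short runs are rare, the first-order effect of the wrong dynamics cancels and the bias is $O(\log^2m/m^2)$. This order is exact, and we find the constant for two sources. Consequently, once $m\gg N^{1/4}\log N$, the misspecified estimator is as efficient as an oracle that knows every label. Freezing the transition probabilities lowers this requirement to runs of length $C\log N$. Finally, on a finite alphabet, consistent estimation by some method is possible exactly when the minimum run length is at least $2k-1$.

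## 1. Introduction

HMMs are routinely fitted to data whose regimes are neither Markov nor stationary, and the fitted emission laws are read as the laws of the regimes. We determine how accurate this reading is.

### Previous results

The strongest result I know for arbitrary schedules is due to Kozdoba and Mannor [1]. They assume a finite alphabet and runs of length at least $m$. They show that a generalized second moment of the maximum likelihood estimator (MLE) is within $O(\sqrt{\log m/m})$ of the second moment of the data. Under a rank condition this locates the linear span of the sources. As they point out, it does not determine the sources. They also note the lack of guarantees for Viterbi decoding, and they ask about continuous emissions and occasional short runs.

Other work addresses different settings.

- For stationary misspecified data, Mevel and Finesso [2] and Douc and Moulines [3] prove convergence to a Kullback–Leibler minimizer. Lehéricy [4] proves an oracle inequality. These results do not locate the minimizer relative to the sources.
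- Pouzo, Psaradakis and Sola [5] prove consistency of an i.i.d. mixture fit under stationary regimes. This requires an identifiable one-observation mixture, which fails for unrestricted sources on a finite alphabet.
- Khaleghi and Ryabko [6] allow ergodic sources, but require runs of length proportional to $N$.
- Recent sharp results on clustering under slow switching [7] and on recovering emissions [8] assume that the HMM is correct.

### Setting

Let $f_\vartheta(x)=\exp(\vartheta\cdot x-A(\vartheta))$ be a minimal exponential family on $\mathbb R^d$, with mean map $\tau=\nabla A$. We identify an observation with its sufficient statistic. Let $\Theta$ be a compact convex subset of the interior of the natural parameter space. Examples are finite alphabets with letter probabilities at least $\delta$ (as in [1]), Gaussians with unknown mean and covariance, and Poisson laws.

Fix $k\ge2$ distinct interior points $\theta_1^*,\dots,\theta_k^*$ of $\Theta$. Write $\mu_j,f_j,\tau_j$ for their laws, densities and means. No linear independence is assumed.

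The *schedule* $s\in[k]^N$ is deterministic and unknown, and the observations $X_t\sim\mu_{s_t}$ are independent. A *run* is a maximal interval on which $s$ is constant. For a fixed $w>0$, we assume only that
$$s\text{ has at most }N/m\text{ runs},\qquad N_j:=\#\{t:s_t=j\}\ge wN\quad\text{for all }j.\tag{1}$$
Put $w_j=N_j/N$. The *oracle estimator* of $\tau_j$ is $\bar X_j=N_j^{-1}\sum_{s_t=j}X_t$.

An HMM $H=(\pi,P,\theta)$, with $\theta\in\Theta^k$, has likelihood
$$\mathcal L(H)=\sum_{z\in[k]^N}\pi_{z_1}\prod_{t<N}p_{z_tz_{t+1}}\prod_{t\le N}f_{\theta_{z_t}}(X_t).$$
Let $\hat H$ be any maximizer, with $\pi$ and $P$ unrestricted, and put $\hat\tau_j=\tau(\hat\theta_j)$. All conclusions hold after a suitable relabelling of the fitted states. Constants depend only on the family, $\Theta,k,\theta^*$ and $w$.

### Results

**Theorem 1 (Recovery).** There are $m_0,C$ such that, under (1) with $m\ge m_0$, with probability at least $1-N^{-2}$,
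$$\max_j|\hat\tau_j-\bar X_j|\le C\frac{\log m}{m},\qquad \max_j(1-\hat p_{jj})\le \frac Cm,$$
and the Viterbi path of $\hat H$ differs from $s$ at no more than $CN\log m/m$ sites.

This decoding rate is optimal (Section 9). The estimation rate improves when short runs are rare, and this is the main result.

**Theorem 2 (The bias is of second order).** There are $m_0,K,C$ with the following property. Assume (1) with $m\ge m_0$, and let $S$ be the number of runs of length at most $K\log m$. With probability at least $1-N^{-2}$,
$$\max_j|\hat\tau_j-\bar X_j|\le C\left(\frac{\log^2m}{m^2}+\frac{S\log m}{N}+\frac{\log^2N}{\sqrt{Nm}}\right).$$
In particular, suppose $m/(N^{1/4}\log N)\to\infty$ and $S=o(\sqrt N/\log N)$. Then $\hat\tau_j=\bar X_j+o_P(N^{-1/2})$, so
$$\sqrt{N_j}\,(\hat\tau_j-\tau_j)\Rightarrow\mathcal N(0,\operatorname{Cov}\mu_j).$$

If all runs have length at least $m$, as in [1], then $S=0$. Random schedules are covered by conditioning on $s$. For example, if the probability of a switch given the past of $s$ never exceeds $1/m$, then $\mathbb ES\le2+KN\log m/m^2$, so short runs do not change the order of the bound.

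**Theorem 3 (Exact bias).** Let $k=2$, $m\to\infty$ and $N\ge m^{7/2}$. Suppose $s$ satisfies (1), has exactly $N/m$ runs, and has $S=0$. Then, with $D$ the Kullback–Leibler divergence,
$$\hat\tau_1-\bar X_1=\frac{\log^2m}{2w_1w_2\,m^2}\left(\frac{\tau_1-\tau_2}{D(\mu_2\|\mu_1)^2}+o_P(1)\right).$$

So the rate and the threshold $N^{1/4}\log N$ in Theorem 2 cannot be improved, and the MLE is inconsistent for large fixed $m$. The bias arises because the fitted chain expects short, undetectable visits to the other state, and the data contain none. This suggests a remedy.

**Theorem 4 (Frozen transitions).** There are $K',p_0$ with the following property. Assume (1), let $p\le p_0$, and suppose all runs have length at least $m\ge K'\log(1/p)$. Maximize $\mathcal L$ over $\theta$ alone, with $\pi$ uniform and all off-diagonal entries of $P$ equal to $p$. The fitted means $\tilde\tau_j$ satisfy
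$$\max_j|\tilde\tau_j-\bar X_j|=O_P\left(p^{1/4}+\frac1{\sqrt{Nm}}+\frac{\log(1/p)}N\right).$$
In particular, $p=N^{-3}$ gives oracle efficiency whenever all runs have length at least $3K'\log N$.

**Theorem 5 (Threshold for consistency).** Consider $k$ distinct sources on a finite alphabet with at least two letters. Consider infinite schedules with all runs of length at least $m$ and $\liminf N_j/N>0$ for all $j$.

1. If $m\ge2k-1$, an estimator that knows only $k$ recovers the sources with error $O_P(N^{-1/2})$.
2. If $m\le2k-2$, no estimator is consistent for all such sources and schedules.

The number $2k-1$ is the classical threshold for samples in *known* groups [9, 10]. The new point is that unknown, adversarial boundaries do not raise it.

### Method

The usual filter-forgetting bounds degenerate as $m\to\infty$. We instead split a posterior path into shifted change points and rare defects. Shifts have mean effect zero by translation invariance, as for Pitman's location estimator. This parallels bias reduction by integrating out incidental parameters [11].

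Defects are controlled by a Peierls argument and fractional moments, both standard in statistical mechanics. The single-path bound (4) is from [1].

## 2. Preliminaries

Throughout, $m$ is large, and the positive constants $C,c_0$ may change from line to line. Since $N\ge m$, we have $\log N\le N\log m/m$. "With high probability" (w.h.p.) means with probability $1-O(N^{-4})$. We intersect only $O(\log N)$ such events.

Put $\xi_t=1+|X_t|$ and $\Xi(I)=\sum_{t\in I}\xi_t$. On $\Theta$ the map $\tau$ is bi-Lipschitz, and
$$|\log f_\vartheta(X_t)-\log f_{\vartheta'}(X_t)|\le C|\vartheta-\vartheta'|\xi_t,\qquad \mathbb Ee^{c_0\xi_t}\le e.\tag{2}$$
By Bernstein's inequality, $|\bar X_j-\tau_j|\le C\sqrt{\log N/N}$ w.h.p.

Define
$$r_t(i)=\sup_{|\theta-\theta^*|\le\eta_0}\frac{f_{\theta_i}(X_t)}{f_{\theta_{s_t}}(X_t)},$$
so that $r_t(s_t)=1$. For $i\ne j$ we have $\int f_i^{3/4}f_j^{1/4}<1$. By (2) and dominated convergence, we can fix $\eta_0,a>0$ so that this ball is interior to $\Theta^k$ and
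$$\mathbb E\,r_t(i)^{3/4}\le e^{-2a}\qquad(i\ne s_t).\tag{3}$$

Take the chain with uniform initial law and off-diagonal entries $1/(km)$, and keep only the path $s$. This gives
$$\mathcal L(\hat H)\ge e^{-CN\log m/m}\prod_tf_{\theta_{s_t}}(X_t)\qquad\text{for every }\theta\in\Theta^k.\tag{4}$$

Let $\rho_H$ be the posterior law of the path $z$ under $H$. Write $\hat\rho=\rho_{\hat H}$, and $\hat E$ for expectation under $\hat\rho$. The symbol $\mathbb E$ always refers to the data. Let $T_{ij}(z)$ count the transitions $i\to j$. An EM step cannot improve $\hat H$, so the Baum–Welch equations hold:
$$\hat p_{ij}\sum_l\hat ET_{il}=\hat ET_{ij},\qquad \hat E\sum_t1_{\{z_t=l\}}(X_t-\hat\tau_l)=0.\tag{5}$$
The second requires $\hat\theta_l$ to be interior. It can be rewritten as
$$N_l(\hat\tau_l-\bar X_l)=\hat E\sum_t\Delta_t,\qquad \Delta_t=(1_{\{z_t=l\}}-1_{\{s_t=l\}})(X_t-\hat\tau_l).\tag{6}$$

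**Lemma 1.** W.h.p., for every $n$ and every union $U\subset[N]$ of $n$ disjoint intervals,
$$\Xi(U)\le C(|U|+n\log m+N/m^3+\log N).$$

*Proof.* Sum $\prod_I m^{-3}e^{c_0\Xi(I)-2|I|}$ over all families of disjoint intervals. By independence and (2), the sum has mean at most $\exp(Nm^{-3}\sum_{\ell\ge1}e^{-\ell})\le e^{N/m^3}$. By Markov's inequality, w.h.p. every term is at most $N^4e^{N/m^3}$. ∎

## 3. Proof of Theorem 1

The first step rests on a simple fact. A $k$-state HMM can imitate $k$ different i.i.d. processes over long stretches only by devoting one nearly absorbing state to each.

**Lemma 2.** For every $\eta>0$ there is $c_\eta>0$ such that the following holds w.h.p. for large $m$. Every $H$ with $\mathcal L(H)\ge e^{-c_\eta N}\prod_tf_{s_t}(X_t)$ satisfies, after relabelling, $|\theta-\theta^*|<\eta$ and $\max_j(1-p_{jj})<\eta$.

*Proof.* The pairs $(P,\theta)$ that violate the conclusion under every relabelling form a compact set. Fix one such pair, and let $Q$ be its output law with uniform initial distribution.

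Under $Q$, the sample mean converges almost surely to the stationary mean of the closed class that the chain enters. Suppose all of $\tau_1,\dots,\tau_k$ were such limits. Then there would be $k$ closed classes, so $P$ would be the identity and $\theta$ a permutation of $\theta^*$. This is excluded. Hence $\mu_j^{\otimes\infty}\perp Q$ for some $j$.

It follows that $D_n:=D(\mu_j^{\otimes n}\|Q_n)\to\infty$, where $Q_n$ is the law of $n$ outputs. Fix $n$ with $wD_n\ge3+\log k$.

Let $g$ be the supremum of the $n$-output densities, with uniform initial law, over a neighbourhood $O$ of $(P,\theta)$. By (2) and dominated convergence, we can choose $O$ so that
$$\int\log(g/f_i^{\otimes n})\,d\mu_i^{\otimes n}\le1-D(\mu_i^{\otimes n}\|Q_n)\qquad\text{for all }i.$$
Cut each run into blocks of length $n$, leaving fewer than $n$ sites over. Bound by $1$ the initial probability and all transition probabilities not internal to a block. Throughout $O$, and for every $\pi$, this gives
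$$\mathcal L(H)\le\prod_{\text{blocks }B}kg(X_B)\prod_{\text{leftover }t}k\sup_{\vartheta\in\Theta} f_\vartheta(X_t).$$
Divide the right side by $\prod_t f_{s_t}(X_t)$ and take logarithms. The result is a sum of independent, uniformly subexponential variables. For large $m$ its mean is at most
$$\frac Nn(1+\log k)-D_n\Big(\frac{wN}n-\frac Nm\Big)+\frac{CnN}m\le-\frac Nn.$$
By Bernstein's inequality, the sum is below $-N/(2n)$ with probability $1-e^{-c_0N}$. Finitely many neighbourhoods $O$ cover the compact set. ∎

Fix a small $\eta\le\eta_0$. By (4), Lemma 2 applies to $\hat H$. Let $q\le2\eta$ be the least power of two that is at least $1/m$ and at least every $1-\hat p_{jj}$. Let $b(z)$ be the number of switches of $z$, and $h(z)$ its Hamming distance from $s$. By (4) with $\theta=\hat\theta$,
$$\hat\rho(z)\le e^{CN\log m/m}\,q^{b(z)}\prod_tr_t(z_t).\tag{7}$$

We claim that, for $0<x\le\min(1,a/(2k))$,
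$$\sum_zx^{b(z)}e^{-ah(z)}\le\exp(CN/m+CNx^2).\tag{8}$$
To see this, ignore switches at the boundaries of runs of $s$, so that the sum factorizes over runs. Within a run of length $n$, consider the maximal intervals on which $z\ne s$. Those starting at a given site have total weight at most $\sum_\ell k(1+kx)^\ell e^{-a\ell}\le C$. One that touches neither end of the run carries a further factor $x^2$. So the run contributes at most $(1+C)^2(1+Cx^2)^n$, which proves (8).

Raise (7) to the power $3/4$. Apply (3), then (8) with $x=q^{2/3}$, and then Markov's inequality, for each of the $O(\log m)$ possible values of $q$. We obtain
$$\sum_z\hat\rho(z)^{3/4}q^{-b(z)/12}e^{ah(z)}\le e^{\mathcal E},\qquad\mathcal E=CN\Big(\frac{\log m}m+q^{4/3}\Big),\tag{9}$$
with $C$ independent of $\eta$. Since $\hat\rho\le\hat\rho^{3/4}$, Jensen's inequality gives
$$\tfrac1{12}\log(1/q)\,\hat Eb+a\,\hat Eh\le\mathcal E.\tag{10}$$

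For small $\eta$ this gives $\hat Eh\le wN/4$. Then (5) yields $1-\hat p_{jj}\le2\hat Eb/(wN)$. So either $q\le2/m$, or
$$q\log(1/q)\le C(\log m/m+q^{4/3}).$$
For small $\eta$ the last term is absorbed on the left. In both cases $q\le C/m$. Hence $\mathcal E\le CN\log m/m$, and (10) gives $\hat Eb\le CN/m$ and $\hat Eh\le CN\log m/m$.

The set $\{t:z_t\ne s_t\}$ is a union of at most $b(z)+N/m$ intervals. So (6) and Lemma 1 give $|\hat\tau_l-\bar X_l|\le C\log m/m$.

Finally, let $z^V$ be the Viterbi path, which maximizes $\hat\rho$. By (9), $1=\sum_z\hat\rho(z)\le\hat\rho(z^V)^{1/4}e^{\mathcal E}$. The term of $z^V$ in (9) then gives $ah(z^V)\le4\mathcal E$. ∎

We record the consequence
$$|\hat\theta-\theta^*|\le C\big(\log m/m+\sqrt{\log N/N}\big)\le m^{-1/3}.\tag{11}$$

## 4. The posterior has few defects

### Windows and defects

Put $K_0=16/a$, $L=\lceil K_0\log m\rceil$ and $K=5K_0$.

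A *change* is an index $c$ with $s_c\ne s_{c+1}$. It is *clean* if both adjacent runs are longer than $4L$, and *dirty* otherwise. We also count $0$ and $N$ as dirty changes, so there are at most $2S+2$ dirty changes. Let $n_{ij}$ be the number of clean changes from $i$ to $j$.

The *window* of a clean change is $J_c=\{c-L+1,\dots,c+L\}$. Different windows are separated by more than $2L$ sites.

For an interval $I\subset[N]$, let $\bar I$ be $I$ together with its two neighbours. We say that $I$ *sees* the change $c$ if $\{c,c+1\}\subset\bar I$.

The *pins* of a path $z$ are $0$, $N+1$, and all sites outside the windows at which $z_t=s_t$. A *piece* is a maximal interval without pins. Each window lies in a piece, and each change is seen by at most one piece. A piece is *regular* if it is a window $J_c$ and $z$ switches exactly once on $\bar J_c$. Every other piece is a *defect*.

Each interval $I$ whose neighbours lie outside the windows belongs to exactly one of the following classes.

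- **Crowded:** $I$ sees at least $|I|/(4L)$ dirty changes.
- **Large:** $I$ is not crowded and $|I|>4L$.
- **Bulk:** $|I|\le4L$ and $I$ sees no change.
- **Type $ij$:** $|I|\le4L$ and $I$ sees exactly one change, which is clean and goes from $i$ to $j$. Then $I$ contains its window.

For a class $\mathcal C$, let $G_{\mathcal C}(z)$ be the sum of $1+|I|/L$ over the defects of $z$ in $\mathcal C$. Let $G$ be the sum over all classes. Deterministically, $G_{\rm crowded}\le10(S+1)$. The goal of this section is the following bound.

**Proposition 3.** On an intersection of $O(\log N)$ high-probability events,
$$\hat EG\le CM,\qquad M:=NL/m^2+S+\log N.$$

### A Peierls bound

Let $H$ have uniform initial law and positive transition probabilities. Let $\beta_I(H)$ be the $\rho_H$-probability that $I$ is a defect, given that $z=s$ at the neighbours of $I$ in $[N]$. It depends on the data only through $X_I$.

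For a deterministic set $\mathcal H$ of such HMMs, put
$$\bar\beta_I=\sup_{H\in\mathcal H}\beta_I(H),\qquad\Sigma_{\mathcal C}=\sum_{I\in\mathcal C}e^{1+|I|/L}\,\mathbb E\bar\beta_I.$$

**Lemma 4.** W.h.p., for all $H\in\mathcal H$, all $R$, and all probability laws $\rho\le e^R\rho_H$,
$$E_\rho G_{\mathcal C}\le R+\Sigma_{\mathcal C}+4\log N.$$

*Proof.* Take intervals that can be defects simultaneously. Given $z$ at their neighbours, the restrictions of $z$ to these intervals are independent under $\rho_H$, by the Markov property. So all of them are defects with probability at most $\prod\beta_I(H)$.

Expanding $e^{G_{\mathcal C}}\le\prod_{I\in\mathcal C}(1+e^{1+|I|/L}1_{\{I\text{ is a defect}\}})$ therefore gives
$$E_{\rho_H}e^{G_{\mathcal C}}\le Y:=\sum_{\text{disjoint families in }\mathcal C}\ \prod_Ie^{1+|I|/L}\bar\beta_I.$$
Disjoint intervals carry independent data, so $\mathbb EY\le e^{\Sigma_{\mathcal C}}$. Thus $Y\le N^4e^{\Sigma_{\mathcal C}}$ w.h.p. By Jensen's inequality, $\exp(E_\rho G_{\mathcal C})\le e^RY$. ∎

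From now on let $q=C_0/m$, where $C_0$ exceeds the constant of Theorem 1 by one. Let $\mathcal H$ consist of the HMMs with uniform initial law such that
$$|\theta-\theta^*|\le m^{-1/3},\qquad p_{ij}\ge m^{-2},\qquad1-p_{ii}\le q\qquad\text{for all }i,j.$$

We need notation near a clean change from $i$ to $j$. Move the origin to the change. Let $z^u$ be the two-sided sequence equal to $i$ for $t\le u$ and to $j$ for $t>u$, so that $s=z^0$ locally. For a sequence $\gamma$ differing from $z^0$ at finitely many sites, let $\mathbb E_\gamma$ refer to independent data with labels $\gamma$. Put
$$F_\gamma=\prod_t\frac{f_{\gamma_t}(X_t)}{f_{z^0_t}(X_t)},\qquad F_u=F_{z^u}.$$
If $X'_t=X_{t+u}$, then
$$F_v(X)/F_{v'}(X)=F_{v-u}(X')/F_{v'-u}(X').\tag{12}$$

**Lemma 5.** We have $\Sigma_{\rm bulk}\le CNL/m^2$ and $\Sigma_{\rm large}\le CNm^{-16}$. If $\mathcal H$ is further restricted by $p_{ij}\ge p$, then
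$$\Sigma_{ij}\le C_1\frac{n_{ij}L}{m^2p}$$
for a constant $C_1\ge1$. For $k=2$, the last bound improves to $Cn_{ij}L^2/(m^3p)$.

*Proof.* By (2), replacing $\theta$ with $\theta^*$ changes a ratio of path weights on $I$ by a factor of at most $e^{\Xi(I)/L}$. If $|I|=O(L)$, this factor has bounded mean under any labels.

*Bulk intervals.* Bound $\beta_I$ by the total weight of the defects divided by the weight of $s$. Multiplication by a likelihood ratio changes the law of the data to that of the defect's labels. So a defect with $b$ switches contributes at most $Cq^b$ in expectation. It switches at both ends of $I$, so
$$\mathbb E\bar\beta_I\le Cq^2(1+kq)^{|I|}\le Cq^2.$$
There are at most $4NL$ bulk intervals.

*Large intervals.* If $I$ contains $n$ windows, then $|I|\ge(4n-2)L$. So windows cover at most $|I|/2+L<3|I|/4$ of its sites. Hence a defect on $I$ disagrees with $s$ at $|I|/4$ sites or more. Also, $I$ sees at most $|I|/L$ changes.

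The transition weight of $s$ on $\bar I$ is therefore at least $m^{-2|I|/L}(1-q)^{|I|+1}$. Use $\beta_I\le\beta_I^{3/4}$, subadditivity of $x^{3/4}$, and (3):
$$\mathbb E\bar\beta_I\le e^{a|I|/8}(1-q)^{-|I|-1}\,k(1+kq^{3/4})^{|I|}\,e^{-a|I|/2}\le Ce^{-a|I|/4}.\tag{13}$$
Summing over $|I|>4L$ gives $\Sigma_{\rm large}\le CNe^{-aL}\le CNm^{-16}$.

*Type $ij$.* Fix the change. Extend each defect by $i$ to the left and $j$ to the right. The extension $\gamma$ determines $I$, which is the union of the window and the set where $\gamma\ne z^0$.

A defect with one switch is $z^u$ for some $|u|>L$. Compare its weight with that of $s$, and use $\min(1,x)\le x^{3/4}$ and (3). These defects contribute at most $Ce^{-2aL}$ in total.

For a defect $\gamma$ with $b\ge2$ switches, keep all paths $z^v$ with $|v|\le L$ in the denominator of $\beta_I$. Its contribution is at most
$$\frac{Cq^b}p\,\mathbb E_{z^0}\frac{e^{\Xi(I)/L}F_\gamma}{\sum_{|v|\le L}F_v}=\frac{Cq^b}p\,\mathbb E_\gamma\frac{e^{\Xi(I)/L}F_0}{\sum_{|v|\le L}F_v}.$$
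Write $\gamma$ as the translate by $u$, with $|u|\le4L$, of a shape $\gamma_0$ whose first switch is at $0$. By (12), the sum of the last expectation over all translates is at most
$$\mathbb E_{\gamma_0}\Big[e^{\Xi([-8L,8L])/L}\sum_{|u|\le4L}\frac{F_{-u}}{\sum_{|v+u|\le L}F_v}\Big]\le C.$$
For the inequality, cut the range of $u$ into nine intervals of at most $L$ points. On each of them the fractions sum to at most $1$.

There are at most $k^b(8L)^{b-1}$ shapes with $b$ switches. Summing over $b\ge2$ gives $CLq^2/p$ per change. If $k=2$, then $b$ is odd, so the sum starts at $b=3$. ∎

### Proof of Proposition 3

The matrix $\hat P$ may have zero entries, so we compare it with a positive one. Put
$$\varepsilon=4kC_1L/m^2,\qquad p'_{ij}=(1-\varepsilon)\hat p_{ij}+\varepsilon/k,\qquad H'=(\text{uniform},P',\hat\theta).$$
By Theorem 1 and (11), $H'\in\mathcal H$. Since $\mathcal L(\hat H)\ge\mathcal L(H')$,
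$$\hat\rho\le k(1-\varepsilon)^{-N}\rho_{H'}\le e^{CM}\rho_{H'}.$$
Apply Lemmas 4 and 5, taking for $p$ each power of two in $[m^{-2}/2,1]$. The bulk, large and crowded classes contribute at most $CM$ to $\hat EG$, and
$$\hat EG_{ij}\le CM+\frac{2C_1n_{ij}L}{m^2p'_{ij}}\le CM+\frac{n_{ij}}2.\tag{14}$$

Every window of an $i\to j$ change that is not inside a defect supplies an $i\to j$ transition of $z$. So by (5),
$$N\hat p_{ij}\ge\hat ET_{ij}\ge n_{ij}-\hat E(G_{ij}+G_{\rm large}+G_{\rm crowded})\ge n_{ij}/2-CM.$$
Thus $n_{ij}\le4Np'_{ij}+CM$. Substitute this into the first inequality of (14), and use $p'_{ij}\ge4C_1L/m^2$. This gives $\hat EG_{ij}\le CM$. ∎

## 5. Cancellation at a change, and proof of Theorem 2

Fix a label $l$ and a clean change $c$ from $i$ to $j$, with the origin moved to $c$. Let $F_u(\theta)$ be $F_u$ with $\theta$ in place of $\theta^*$. Define
$$V_u(\theta)=\sum_t\big(1_{\{z^u_t=l\}}-1_{\{z^0_t=l\}}\big)(X_t-\tau(\theta_l)),$$
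$$\phi_c(\theta,\lambda)=\frac{\sum_{|u|\le L}e^{\lambda u}F_u(\theta)V_u(\theta)}{\sum_{|u|\le L}e^{\lambda u}F_u(\theta)}.$$

Given that $J_c$ is a regular piece, the position $u$ of its switch has posterior law proportional to $e^{\lambda_cu}F_u(\hat\theta)$, where $\lambda_c=\log(\hat p_{ii}/\hat p_{jj})$. The factor $\hat p_{ij}$ cancels. With $\hat\phi_c=\phi_c(\hat\theta,\lambda_c)$, equation (6) becomes the exact identity
$$N_l(\hat\tau_l-\bar X_l)=\sum_{c\text{ clean}}\hat\phi_c+\hat E\sum_{I\text{ defect}}\Big(\sum_{t\in I}\Delta_t-\sum_{J_c\subset I}\hat\phi_c\Big).\tag{15}$$
Since $|\phi_c|\le C\Xi(J_c)$, each bracket has norm at most $C\Xi(I)$.

The first sum has up to $N/m$ terms of order one, which could produce a bias of order $1/m$. The next lemma shows that they are almost exactly centred.

**Lemma 6.** Put $\phi_c^*=\phi_c(\theta^*,0)$.

1. $|\mathbb E\phi_c^*|\le Ce^{-aL}$.
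2. There are independent variables $\Lambda_c$ with $\mathbb E\Lambda_c^{16}\le C$ such that $|\phi_c|+|\nabla\phi_c|\le C\Lambda_c$ whenever $|\theta-\theta^*|\le\eta_0$ and $|\lambda|\le1/L$. W.h.p., $\sum_c\Lambda_c\le C(N/m+\sqrt N)$.

*Proof.* (1) Use two-sided data with labels $z^0$, and write $V_u=V_u(\theta^*)$. By (3), $\mathbb EF_u^{3/4}\le e^{-2a|u|}$. So the weights $\alpha_u=F_u/\sum_{v\in\mathbb Z}F_v$ are well defined.

We have $\alpha_u=F_u\alpha_0$. Under the shift $X'_t=X_{t+u}$, we have $\alpha_0(X)=\alpha_{-u}(X')$ by (12), and $V_u(X)=-V_{-u}(X')$. Therefore
$$\mathbb E_{z^0}[\alpha_uV_u]=\mathbb E_{z^u}[\alpha_0V_u]=-\mathbb E_{z^0}[\alpha_{-u}V_{-u}].$$
So $\sum_{|u|\le L}\alpha_uV_u$ has mean zero. It equals $(1-\alpha)\phi_c^*$, where $\alpha=\sum_{|u|>L}\alpha_u$.

Since $\alpha_u\le\min(1,F_u)\le F_u^{3/4}$, we have $\mathbb E\alpha^2\le\mathbb E\alpha\le Ce^{-2aL}$. Cauchy–Schwarz and part (2) give the claim.

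(2) Let $I_u$ be the set of $|u|$ sites where $z^u\ne z^0$, and put
$$\Lambda_c=\sum_{0<|u|\le L}\min\Big(1,\ e\prod_{t\in I_u}r_t(z^u_t)\Big)\,\Xi(I_u)^2.$$
The minimum bounds the normalized weight of $u$ in $\phi_c$. The quantities $V_u$, $\nabla V_u$ and $\nabla\log(e^{\lambda u}F_u(\theta))$ are all $O(\Xi(I_u))$. The gradient of $\phi_c$ is the weighted mean of the second plus the weighted covariance of the first and third. This proves the pointwise bound.

By (3) and the Minkowski and Hölder inequalities, $\|\Lambda_c\|_{16}\le C\sum_uu^2e^{-a|u|/16}\le C$. The windows are disjoint, so the $\Lambda_c$ are independent. The Marcinkiewicz–Zygmund inequality bounds the sixteenth central moment of their sum by $C(N/m)^8$. Apply Markov's inequality, noting that $N/m+\sqrt N\ge(N/m)^{1/2}N^{1/4}$. ∎

**Proof of Theorem 2.** The $\phi_c^*$ are independent, with subexponential norm $O(L)$. By Lemma 6(1) and Bernstein's inequality, w.h.p.
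$$\Big|\sum_c\phi_c^*\Big|\le CNm^{-17}+CL\big(\sqrt{N\log N/m}+\log N\big).$$
Theorem 1 gives $|\lambda_c|\le C/m$. By Lemma 6(2) and (11),
$$\sum_c|\hat\phi_c-\phi_c^*|\le C(N/m+\sqrt N)\big(L/m+\sqrt{\log N/N}\big).$$
Together these give
$$\Big|\sum_c\hat\phi_c\Big|\le CL\big(N/m^2+\sqrt{N\log N/m}+\log N\big).\tag{16}$$
By Lemma 1 and Proposition 3, the defect term in (15) is at most
$$C(L\,\hat EG+N/m^3+\log N)\le CL(NL/m^2+S+\log N).$$
Add the two bounds and divide by $N_l\ge wN$. The last assertion of the theorem follows from the central limit theorem for $\bar X_j$. ∎

## 6. Proof of Theorem 3

We work on the high-probability events above. Call a quantity *negligible* if it is $o_P(NL^2/m^2)$.

**Step 1: the fitted transitions.** For $i\ne j$, we have $|T_{ij}(z)-T_{ij}(s)|\le LG(z)$ and $T_{ij}(s)=N/(2m)+O(1)$. Proposition 3, the bound $\hat Eh=o(N)$, and (5) give $\hat p_{ij}=(1+o(1))/(2mw_i)$. Hence
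$$\hat p_{12}\hat p_{21}=(1+o(1))\kappa,\qquad\kappa=\frac1{4w_1w_2m^2}.$$

**Step 2: only bulk defects matter.** Now $(\text{uniform},\hat P,\hat\theta)\in\mathcal H$. Apply Lemma 4 with $R=\log2$, and the case $k=2$ of Lemma 5 with $p=1/(4m)$. For $G'=G-G_{\rm bulk}$, this gives
$$\hat EG'\le C(NL^2/m^3+\log N)\le CNL^2/m^3.\tag{17}$$
By Lemma 1, the defects outside the bulk class contribute negligibly to (15). The right side of (16) is also negligible, since $N\ge m^{7/2}$. Thus, up to a negligible term,
$$N_1(\hat\tau_1-\bar X_1)=B_2-B_1,$$
where
$$B_i=\sum_{\substack{I\text{ bulk}\\ s=i\text{ on }I}}\hat\rho(I\text{ is a defect})\,U_I,\qquad U_I=\sum_{t\in I}(X_t-\hat\tau_1).$$

**Step 3: the contributing intervals.** Fix $i$, and let $j$ be the other state. Put
$$D_i=D(\mu_j\|\mu_i),\qquad\ell_i=\frac{2\log m}{D_i},\qquad F_I=\prod_{t\in I}\frac{f_j(X_t)}{f_i(X_t)}.$$
Jensen's inequality and (3) give $e^{-D_i/4}\le\int f_j^{3/4}f_i^{1/4}\le e^{-2a}$. So $\ell_i\le L/64$.

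A bulk defect flips all of $I$. Therefore
$$\hat\rho(I\text{ is a defect})=W_I\,\hat\rho(z=s\text{ on }\bar I),$$
where
$$W_I=\frac{\hat p_{ij}\,\hat p_{jj}^{\,|I|-1}\,\hat p_{ji}}{\hat p_{ii}^{\,|I|+1}}\prod_{t\in I}\frac{f_{\hat\theta_j}(X_t)}{f_{\hat\theta_i}(X_t)}\le Cm^{-2}F_Ie^{\Xi(I)/L}.$$

Let $\mathcal T_I$ be the event that $|\sum_{t\in I'}(X_t-\tau_j)|\le L^{3/4}$ for every subinterval $I'$ of $I$. By Bernstein's inequality, its probability under $\mu_j^{\otimes I}$ tends to $1$ uniformly. Log-likelihood ratios are affine in $\sum X_t$. So on $\mathcal T_I$, uniformly,
$$\log F_{I'}=|I'|D_i+O(L^{3/4}),\qquad W_I=(1+o(1))\kappa F_I,\qquad U_I=|I|(\tau_j-\tau_1)+O(L^{3/4}).$$

There are at most $N$ intervals of each length, and multiplication by $F_I$ changes the law of $X_I$ to $\mu_j^{\otimes I}$. By Markov's inequality, the following three parts of $B_i$ are negligible.

- Terms where $\mathcal T_I$ fails. By Hölder's inequality, each is bounded by a variable of mean $o(L/m^2)$.
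- Terms with $\big||I|-\ell_i\big|<L^{4/5}$. There are $O(NL^{4/5})$ of them, each bounded by a variable of mean $O(L/m^2)$.
- Terms where $\mathcal T_I$ holds and $|I|\ge\ell_i+L^{4/5}$. Each is $O(L)1_{\mathcal T_I}$, and $\mathbb P(\mathcal T_I)\le e^{-|I|D_i+O(L^{3/4})}=o(m^{-2})$.

**Step 4: the remaining terms.** Suppose $\mathcal T_I$ holds and $|I|\le\ell_i-L^{4/5}$. Then $W_I\le\omega:=e^{-c_0L^{4/5}}$.

We show that $\hat\rho(z=s\text{ on }\bar I)$ may be replaced by $1$. If $z\ne s$ somewhere on $\bar I$, then some defect $I'$ meets $\bar I$.

There are $O(L^2)$ bulk candidates $I'$. Each has posterior probability at most
$$W_{I'}\le\omega F_{I'\setminus I}\,e^{\Xi(I'\setminus I)/L}.$$
This bound is independent of $X_I$ and has mean $O(\omega)$. The resulting error in $B_i$ is $O_P(NL^4\omega/m^2)$.

Any other defect $I'$ meets $\bar I$ for at most $CL(|I'|+L)$ intervals $I$. Since $W_I|U_I|\le CL$, the resulting error is at most $CL^3\hat EG'$, which is $O(NL^5/m^3)$ by (17). Both errors are negligible.

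Hence, up to a negligible term, $B_i=(\tau_j-\tau_1)Q_i$, where
$$Q_i=\sum_{|I|\le\ell_i-L^{4/5}}\kappa F_I1_{\mathcal T_I}|I|$$
and the sum runs over bulk intervals in state $i$. For each length there are $N_i-O(NL/m)$ such intervals. So $\mathbb EQ_i=(1+o(1))\kappa N_i\ell_i^2/2$.

Each summand is at most $L$ and is independent of all but $O(L^2)$ others. Thus $\operatorname{Var}Q_i\le CL^3\,\mathbb EQ_i=o((\mathbb EQ_i)^2)$.

For $i=2$ we have $j=1$, so $B_2$ is negligible. We conclude that
$$\hat\tau_1-\bar X_1=\tfrac12\kappa\ell_1^2\,(\tau_1-\tau_2)+o_P(L^2/m^2),$$
which is the stated formula. ∎

## 7. Proof of Theorem 4

At $\theta^*$, the likelihood is at least $k^{-1}p^{N/m}(1-kp)^N\prod_tf_{s_t}(X_t)$. For large $K'$ and small $p_0$, Lemma 2 therefore shows that the maximizer satisfies $|\tilde\theta-\theta^*|<\eta_0$ w.h.p.

Define windows and defects with $L=\lceil K_0\log(1/p)\rceil$, and take $K'\ge5K_0$. The only dirty changes are then $0$ and $N$. Identity (15) uses only stationarity in $\theta$, so it holds for $\tilde\theta$, with $\lambda_c=0$. Let $\bar\beta_I$ be the supremum of $\beta_I$ over $|\theta-\theta^*|\le\eta_0$, with the frozen transition matrix.

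*Defects.* Crowded defects lie within $8L$ sites of an end, and contribute $O_P(L)$. For large intervals, the proof of (13) applies with $q=kp$ and with $1/p$ in place of $m$.

On a bulk or type $ij$ interval, a defect is either a step $z^u$ with $|u|>L$, or has $n\ge1$ more switches on $\bar I$ than $s$ has. Taking $3/4$ powers and using (3),
$$\mathbb E\bar\beta_I\le Ce^{-2aL}+C\sum_{n\ge1}(5kL)^{n+1}p^{3n/4}\le CL^2p^{3/4}.$$
By Cauchy–Schwarz, the sum of $\mathbb E[\bar\beta_I\Xi(I)]$ over all intervals that are not crowded is at most $CNL^3p^{3/8}\le CNp^{1/4}$. So the defect term in (15) is $O_P(Np^{1/4}+L)$.

*Windows.* By Lemma 6 and Chebyshev's inequality, the first sum in (15) has norm at most
$$O_P(Np+\sqrt{N/m})+C(N/m+\sqrt N)\,|\tilde\theta-\theta^*|.$$
Moreover, $|\tilde\theta-\theta^*|\le C\max_j|\tilde\tau_j-\bar X_j|+O_P(N^{-1/2})$. Since $m$ is large, the term containing $\max_j|\tilde\tau_j-\bar X_j|$ is absorbed into the left side of (15). Dividing by $wN$ finishes the proof. ∎

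## 8. Proof of Theorem 5

**Part 1.** Put $r=2k-1$, and let $Y_t$ be the indicator vector of the letter at time $t$. For $1\le h\le r$, define the order-$r$ tensor
$$M_h=\frac1N\sum_{t\le N-r}\ \bigotimes_{v\in\{0,\dots,r\}\setminus\{h\}}Y_{t+v}.$$
Since $m\ge r$, any $r+1$ consecutive sites contain at most one change.

Fix a change and $1\le g<r$. Apart from end effects, the number of $t$ for which exactly the first $g$ selected sites precede the change is $2$ if $g=h$, and $1$ otherwise. Define
$$R_g=\frac1N\sum_{\text{changes }i\to j}\big(\mu_i^{\otimes g}\otimes\mu_j^{\otimes(r-g)}-\mu_i^{\otimes r}\big),\qquad R_r=0.$$
Then
$$\mathbb EM_h=\sum_jw_j\mu_j^{\otimes r}+\sum_{g<r}R_g+R_h+O(1/N).$$
All the $R_g$ cancel in the combination $rM_r-\sum_{h<r}M_h$. The summands are bounded and $r$-dependent, so
$$rM_r-\sum_{h<r}M_h=\sum_jw_j\mu_j^{\otimes r}+O_P(N^{-1/2}).$$

Estimate the weights and sources by minimizing the distance between the left side and $\Phi(w',\mu')=\sum_jw'_j(\mu'_j)^{\otimes r}$. For each vector $v$, the tensor $\Phi$ determines the moments of orders $0,\dots,2k-1$ of the measure $\sum_jw'_j\delta_{v\cdot\mu'_j}$.

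Two candidate mixtures have at most $2k$ atoms together. Taking $v$ to separate these atoms, the Vandermonde determinant shows that $\Phi$ determines the mixture. The confluent Vandermonde determinant, applied for all generic $v$, shows that $d\Phi$ is injective when the sources are distinct and the weights are positive.

By compactness, the parameter error up to relabelling is at most a constant times the error in $\Phi$. This is uniform over true weights bounded away from zero, which proves part 1.

**Part 2.** We use the classical non-identifiability of binomial mixtures [9]. For $0\le n\le2k-1$, give the source $\mathrm{Bernoulli}\big(\frac{n+1}{2k+1}\big)$ the weight $2^{-(2k-2)}\binom{2k-1}n$. The even values of $n$ form one $k$-component mixture, and the odd values form another.

The $(2k-1)$-st finite difference annihilates polynomials of degree at most $2k-2$. So the two mixtures give the same law to a block of $m\le2k-2$ conditionally i.i.d. letters.

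Build a schedule from blocks of length $m$, with labels drawn independently from either mixture. It is almost surely admissible, and the data have the same law in both cases. By dominated convergence, a consistent estimator would converge in probability under this one law to two disjoint sets of sources. This is impossible. ∎

## 9. Two comparisons, and limitations

**The decoding rate in Theorem 1 is optimal, even with known sources.** Let $w\le1/(3k)$, and let $N/m$ be large. Fill the second half of the schedule with $k$ nearly equal runs, one for each state. Cut the first half into blocks of length $4m$ in state 1. In each block, independently, place a run of state 2 of length $\ell=\lfloor c_0\log m\rfloor$ in one of $\lfloor4m/\ell\rfloor$ disjoint slots, chosen uniformly. Then (1) holds.

For small $c_0$, the divergence between any two choices of slot is at most $\frac14\log m$. By Fano's inequality, every procedure misidentifies the slot with probability at least $1/2$. A labelling with fewer than $\ell$ errors in the block identifies the slot. So every decoder makes at least a constant times $N\log m/m$ errors in expectation.

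**Optimizing over segmentations has first-order bias.** Hard assignment is known to be biased [12], and here the gap can be quantified. Take sources $\mathcal N(\tau_1,1)$ and $\mathcal N(\tau_2,1)$ that alternate in runs of length $m\ge2$. Let $(\check z,\check\tau)$ minimize the residual sum of squares among paths with the correct number of runs. This is the MLE of the *correctly specified* model.

Let $T$ be the total sum of squares about the grand mean. As $N\to\infty$, the residual at $(s,\tau)$ is $T-\frac N4(\tau_1-\tau_2)^2+o(N)$ almost surely. Move each change one step to the right whenever this helps. By the law of large numbers, the residual drops by $(c_0+o(1))N/m$, where $c_0>0$ does not depend on $m$.

The analysis-of-variance identity shows that the optimal residual is at least $T-\frac N4(\check\tau_1-\check\tau_2)^2$. Therefore, almost surely,
$$\liminf_{N\to\infty}(\check\tau_1-\check\tau_2)^2\ge(\tau_1-\tau_2)^2+4c_0/m.$$
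So the limiting error of this estimator exceeds that of the misspecified HMM by a factor of order at least $m/\log^2m$.

**Limitations.** The number of sources is assumed known. The constants depend on the separation of the sources, and $m_0$ comes from a compactness argument. The results concern global maximizers of the likelihood; convergence of Baum–Welch iterations is not addressed.

## References

1. M. Kozdoba and S. Mannor. Clustering time series and the surprising resilience of HMMs. arXiv:1605.02531, 2016.
2. L. Mevel and L. Finesso. Asymptotical statistics of misspecified hidden Markov models. *IEEE Trans. Automat. Control* 49, 2004.
3. R. Douc and É. Moulines. Asymptotic properties of the maximum likelihood estimation in misspecified hidden Markov models. *Ann. Statist.* 40, 2012.
4. L. Lehéricy. Nonasymptotic control of the MLE for misspecified nonparametric hidden Markov models. arXiv:1807.03997.
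5. D. Pouzo, Z. Psaradakis and M. Sola. On the robustness of mixture models in the presence of hidden Markov regimes with covariate-dependent transition probabilities. arXiv:2504.21669, 2025.
6. A. Khaleghi and D. Ryabko. A consistent clustering-based approach to estimating the number of change-points in highly dependent time-series. arXiv:1302.3407, 2013.
7. I. Kaddouri and M. Ndaoud. Sharp and adaptive cluster recovery in slowly mixing Gaussian hidden Markov models. arXiv:2610.09123, 2026.
8. T. Pham, D. Le, A. Rinaldo and N. Ho. The statistical geometry of latent recovery in hidden Markov models. arXiv:2611.00680, 2026.
9. H. Teicher. Identifiability of finite mixtures. *Ann. Math. Statist.* 34, 1963.
10. R. Vandermeulen and C. Scott. On the identifiability of mixture models from grouped samples. arXiv:1502.06644, 2015.
11. M. Arellano and S. Bonhomme. Robust priors in nonlinear panel data models. *Econometrica* 77, 2009.
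12. J. Lember and A. Koloydenko. Adjusted Viterbi training for hidden Markov models. arXiv:0709.2317.
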